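# Clarithmetic without regularity: exact conditions for soundness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Japaridze's arithmetic CLA11 is parameterized by three classes of bounds, for amplitude, space and time. He proved that, when the parameters are *regular*, a solution respecting all three can be extracted from every proof. We determine what happens when the closure conditions in regularity are dropped. For every triple $\mathcal R$ meeting basic constructibility and growth requirements, we find exactly which problems the rules of CLA11 generate from the $\mathcal R$-solvable ones. This gives a necessary and sufficient condition for soundness, and proves soundness for amplitudes such as $\ell+O(1)$.

We then stratify the induction rule. The resulting theory is always complete. It is sound exactly when the target class is closed under logical consequence, a condition that no clarithmetic can avoid. It captures, among other classes, non-size-increasing polynomial time, exponential time and space with polynomial amplitude, and time $2^\ell\ell^{O(1)}$ with polynomial space and amplitude $\ell+O(1)$. We also give a new algorithm for induction. Its running time depends on the length $k$ of the induction through a factor $k^{1+\varepsilon}$, whatever the depth of the induction formula.

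## 1 Getting started

We use the terminology of [CL12], [I] and [II], recalling the part that matters most.

The size $|x|$ of a number is the length of its binary numeral, with $|0|=0$. The **background** $\ell$ is the greatest size of a constant chosen so far by Environment. An interactive machine (HPM) runs in amplitude $a$, space $s$ and time $t$ if the following holds whenever Environment plays legally: its constants have size at most $a(\ell)$, it uses at most $s(\ell)$ cells per work tape, and each of its moves comes within $t(\ell)$ steps of the preceding move by either player.

A **bound** $b$ is a monotone pseudoterm, and $b|\vec v|$ is its value at the sizes of $\vec v$. As a complexity measure, $b$ means $b(\ell,\ldots,\ell)$. We write $f\preceq C$ if some member of the class $C$ dominates $f$, and extend this notation to classes and triples. For a boundclass triple $\mathcal R=(A,S,T)$, let $\mathrm{Sol}(\mathcal R)$ be the set of sentences having a solution in amplitude $A$, space $S$ and time $T$. Formulas are read as their $\sqcap$-closures.

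The theory $\mathbf{CLA11}^{\mathcal R}$ has the Peano, Successor, Log and Bit axioms, together with supplementary axioms. Its rules are Logical Consequence (LC), Induction and Comprehension. The last two are

$$\frac{F(0)\qquad F(x)\to F(x')}{x\le b|\vec u|\to F(x)}\qquad\qquad
\frac{p(y)\sqcup\neg p(y)}{\sqcup|x|\le b|\vec u|\ \forall y<b|\vec u|\ \bigl(\mathit{Bit}(y,x)\leftrightarrow p(y)\bigr)}.$$

In Comprehension, $b\in A$ and $p$ is elementary. In Induction, $b\in T$ and $F$ is **$S$-bounded**. This means that its choice quantifiers have the form $\sqcap z(|z|\le c|\vec w|\to E)$ or $\sqcup z(|z|\le c|\vec w|\wedge E)$, where $c\in S$ and no variable of $\vec w$ is bound by $\forall$ or $\exists$. We call $|z|\le c|\vec w|$ the **guard** of the quantifier.

Throughout, all true elementary sentences count as axioms, and supplementary axioms are taken from $\mathrm{Sol}(\mathcal R)$. A theory is **sound** if, for every such choice of axioms, its theorems lie in $\mathrm{Sol}(\mathcal R)$. It is **constructively sound** if solutions can also be extracted effectively from proofs. For extraction we assume, as in [II], that LC steps come with their CL12-proofs and that solutions of the supplementary axioms are effectively given. The running times of those solutions need not be known.

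The main theorem of [II] says that $\mathbf{CLA11}^{\mathcal R}$ is constructively sound when it is regular. A regular triple [I, Definition 2.2] satisfies the following:

- Its bounds are computable within $\mathcal R$.
- The classes $A,S,T$ are at least linear, logarithmic and polynomial, respectively.
- All three are linearly closed, and $T$ is polynomially closed.
- All three are closed under substitution of members of $A\cup S$.
- $|T|\preceq S\preceq A\preceq T$.

We keep only the following.

**Definition 1.1.** The triple $\mathcal R$ is **proper** if:

- **(P1)** $\ell\preceq A$, $1\preceq T$, and $|t|\preceq S$ for all $t\in T$.
- **(P2)** Each class dominates the maximum of any two of its members, and $S$ also dominates their sum.
- **(P3)** $t\cdot(\ell+b+2)^c\preceq T$ for all $t\in T$, $b\in A\cup S$ and $c\in\mathbb N$.
- **(P4)** From any $b\in A\cup S\cup T$ one can effectively obtain a Turing machine computing $b|\vec v|$ from $\vec v$ in space $S$ and time $T$.

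It follows that $T$ dominates $A$, $S$ and all polynomials, and that $|\ell|\preceq S$.

Let $A^\circ$ be the closure of $A$ under maximum and composition, and let $A^*$ be the same closure of $A\cup S\cup\{\ell+1\}$. With $s$ ranging over $S$, $t$ over $T$ and $c$ over $\mathbb N$, put

$$\mathcal R^\circ=\bigl(A^\circ,\ \{s\circ a: a\in A^\circ\},\ \{t\circ a:a\in A^\circ\}\bigr),$$

$$\mathcal R^*=(A^*,S^*,T^*)=\bigl(A^*,\ \{s\circ a:a\in A^*\},\ \{(t\circ a)^c:a\in A^*\}\bigr).$$

**Theorem 1.2.** *Let $\mathcal R$ be proper.*

1. *An $\mathcal R^*$ solution can be effectively extracted from any proof in $\mathbf{CLA11}^{\mathcal R}$. In particular, the theory is constructively sound whenever $\mathcal R^*\preceq\mathcal R$.*
2. *Suppose also that $|T|\preceq A$. Then every sentence of $\mathrm{Sol}(\mathcal R^*)$ is provable in $\mathbf{CLA11}^{\mathcal R}$ from finitely many supplementary axioms. Hence the theory is sound if and only if $\mathrm{Sol}(\mathcal R)=\mathrm{Sol}(\mathcal R^*)$. Soundness forces $A^*\preceq A$.*

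A regular triple is proper and satisfies $\mathcal R^*\preceq\mathcal R$, so clause 1 contains the theorem of [II]. It also applies, for example, to amplitude $\ell+O(1)$ with logarithmic space and polynomial time.

Clause 2 shows that the rules of CLA11 cannot be sound when space exceeds amplitude, or when amplitude is strictly $\ell$. To reach those classes we change one rule.

Let $\mathbf B$ be the regular instance of CLA11 for linear amplitude, logarithmic space and polynomial time given in [I]. With the true elementary sentences as axioms, it proves exactly the sentences solvable within those resources [I, Theorem 2.6]. Obtain $\mathbf{SCLA}^{\mathcal R}$ from $\mathbf{CLA11}^{\mathcal R}$ by deleting the Successor axiom and replacing Induction with **Stratified Induction**:

$$\frac{F(0)\qquad F(x)\to F(x')\qquad x=b|\vec v|\to\bigl(F(x)\to p\sqcup\neg p\bigr)}{\sqcap\vec v\,(p\sqcup\neg p)}.$$

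Here $\vec v$ lists the free variables other than $x$, and the side conditions are:

- The premises are theorems of $\mathbf B$, given with their proofs.
- $b\in T$, and $p$ is elementary and does not contain $x$.
- $F$ is $S$-bounded, and the bounds in its guards involve only $\vec v$.
- Either $b^{1+\varepsilon}\preceq T$ for a rational $\varepsilon>0$ named in the proof, or $F$ is $\sqcup z\,E$ with $E$ elementary.

The last condition is no restriction when $T$ is polynomially closed.

**Theorem 1.3.** *Let $\mathcal R$ be proper.*

1. *$\mathbf{SCLA}^{\mathcal R}$ proves every sentence of $\mathrm{Sol}(\mathcal R)$, with no supplementary axioms.*
2. *It is sound if and only if $\mathrm{Sol}(\mathcal R)$ is closed under LC. In that case $\mathrm{Sol}(\mathcal R)=\mathrm{Sol}(\mathcal R^\circ)$.*
3. *It is constructively sound if $\mathcal R^\circ\preceq\mathcal R$ and either $T$ is polynomially closed or $A\preceq S$.*

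Every clarithmetic has LC as a rule. So, among proper triples, clause 2 covers every class that a clarithmetic could capture. Clause 3 applies to the following triples, none of which is regular.

| Amplitude | Space | Time |
|---|---|---|
| $\ell$ | logarithmic, linear or polynomial | polynomial |
| linear | $2^{O(\ell)}$ | $2^{O(\ell)}$ |
| polynomial | $2^{\mathrm{poly}}$ | $2^{\mathrm{poly}}$ |
| polynomial | $2^{\mathrm{poly}}$ | $2^{2^{\mathrm{poly}}}$ |
| $\ell+O(1)$ | polynomial | $2^\ell\ell^{O(1)}$ |

The soundness proofs show that each rule preserves solvability within the stated resources. The main step is Theorem 4.1, which executes an induction of length $k$ with a time factor $k^{1+\varepsilon}$. The corresponding bound in [II, Section 5.5] is a polynomial whose degree grows with the number of moves in $F$.

The theorem of [II] is the strongest earlier result we know of, and the recent survey [J26] presents the same system. The final section of [II] suggests, without proof, that linear closure of amplitude can be dispensed with. Several of our tools come from [CL12] and [II]: instantly responding adversaries, recomputation of a machine's own moves, shortening of oversized moves, and doubling a time limit until a loop is certain. Crossing sequences go back to Hennie [H]. Reversing a computation by checkpoints is due to Bennett [Be] and Griewank [G]; see also [BP, MP]. Stratification is in the spirit of tiered recursion [BC]. Other kinds of arithmetic are known for non-size-increasing computation [ABHS] and for exponential time [Bu].

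## 2 Prompt scenarios and truncation

A legal move in the game given by a formula resolves one surface occurrence of a choice operator. We use four consequences of this.

- Legal runs have bounded length.
- Legality does not depend on which constants are chosen.
- A move legal for one player stays legal, with the same effect, after moves by the other.
- A legal position is $\top$-won iff the elementarization $\|Y\|$ of the formula $Y$ to which it leads is true.

We assume throughout that Environment plays legally.

Let the HPM $H$ solve a sentence, and let $\Phi$ be a legal position. In the **prompt scenario** for $\Phi$, the adversary makes the initial block of $\bot$-moves of $\Phi$ at once. It makes the block following the $i$th $\top$-move of $\Phi$ as soon as $H$ makes its $i$th move, and it makes no other moves. Call $\Phi$ **consistent** if the first moves of $H$ in this scenario are the $\top$-moves of $\Phi$. In that case let $\mathrm{next}(\Phi)$ be the following move of $H$, if there is one.

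**Lemma 2.1.** *Let $H$ run in time $t$, and let $\Phi$ be consistent, with background at most $\beta$.*

1. *Appending a legal $\bot$-move, or $\mathrm{next}(\Phi)$, to $\Phi$ gives a consistent position.*
2. *If $\mathrm{next}(\Phi)$ does not exist, then $\Phi$ is $\top$-won.*
3. *In the prompt scenario, each move of $H$ comes within $O(t(\beta)+1)$ steps of its previous move, or of the start.*

*Proof.* An appended $\bot$-move changes the scenario only after the last $\top$-move of $\Phi$. Appending $\mathrm{next}(\Phi)$ does not change the scenario, and this move is legal because $H$ is a solution. If there is no next move, then $\Phi$ is a run generated by $H$, and so is won. Clause 3 holds because the adversary moves only at the start and immediately after $H$. ∎

Let $G$ be a constant instance of a bounded formula. A number $g$ is a **cap** for $G$ if the bound in any guard is at most $g$ whenever all enclosing guards are true. The **truncation** of a move or run replaces each constant of size greater than $g$ by its first $g+1$ bits.

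**Lemma 2.2.** *If $g$ is a cap for $G$, then a legal run of $G$ and its truncation have the same winner.*

*Proof.* Call a resolved quantifier *critical* if its guard is false and all enclosing guards are true. A resolved quantifier that is neither critical nor inside a critical one has a true guard. Its constant therefore has size at most $g$ and is unchanged.

It follows that the bound in a critical guard is unchanged and at most $g$. The constant chosen there is either unchanged or now has size $g+1$, so the guard stays false. A false guard determines the truth value of its subformula, whatever happens inside it. Hence the two elementarizations have the same truth value. ∎

We cannot wait indefinitely for $\mathrm{next}(\Phi)$, and we do not know the time bound of $H$. We therefore use a procedure $\mathrm{Next}(\Phi,\tau)$, where $\tau$ is called the **scale**. It returns $\mathrm{next}(\Phi)$ if that move comes within $\tau$ steps of the last move of $H$ in $\Phi$, or of the start if there is none. Otherwise it reports silence, and marks the report **sure** or **doubtful**.

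**Lemma 2.3.** *Let $H$ run in space $s$ and time $t$, let $\Phi$ be as in Lemma 2.1, and put $W=\beta+s(\beta)+t(\beta)+2$. The procedure can be implemented, without knowledge of $s$ or $t$, so that the following hold.*

1. *After a sure report, $\mathrm{next}(\Phi)$ does not exist.*
2. *For some $\tau_0=O(W)$, every scale $\tau\ge\tau_0$ finds $\mathrm{next}(\Phi)$ if it exists. For some $\tau_1=2^{O(s(\beta)+|W|)}$, no report with $\tau\ge\tau_1$ is doubtful.*
3. *Apart from input and output, the space used is $O(s(\beta)+|W+\tau|)$. If all moves have size $O(\beta+1)$, the time is $(W+\tau)\,(\beta+s(\beta)+|W+\tau|)^{O(1)}$.*
4. *If the moves of $H$ in $\Phi$ are supplied only in truncated form, the space bound still holds and the time is $(W+\tau)^{O(1)}$.*

*Proof.* Simulate the prompt scenario. Store the state, work tapes and head positions of $H$, and the lengths of its moves, but not its buffer. To obtain the contents of a move, repeat the simulation and read the symbols as they enter the buffer. By Lemma 2.1(3), moves have length $O(W)$, so the simulated run tape has length $L=O(W)$. The same lemma gives $\tau_0$.

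Suppose $\tau$ steps pass without a move, and $u$ work cells have been visited. Ignoring the buffer, at most $2^{c(u+1)}(L+1)$ configurations are available, where $c$ depends only on $H$. Declare the report sure when $\tau$ exceeds this number, since $H$ is then in a loop without moves. As $u=O(s(\beta))$, this proves clauses 1–3.

For clause 4, whenever $H$ scans a symbol of its own $i$th move, recover the symbol by a recursive simulation, stopped when that symbol enters the buffer. This simulation reads only earlier moves of $H$, so the depth of recursion is bounded by a constant. ∎

## 3 Soundness of Logical Consequence and Comprehension

**Lemma 3.1.** *Suppose the premises of an application of LC have solutions in amplitude $a\ge\ell$, space $s\ge|\ell|$ and time $t\ge\max(\ell,s,1)$. For some constant $d$, with $\beta=a^d(\ell)$ the $d$-fold composition, one can effectively construct solutions of the conclusion that run in amplitude $\beta$ and in*

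1. *space $O(s(\beta))$ and time $O(t(\beta)^c)$ for some constant $c$; or*
2. *space $O(\beta+s(\beta)+|t(\beta)|)$ and time $t(\beta)\,(\beta+s(\beta)+|t(\beta)|+2)^{O(1)}$.*

*Proof.* Clause 1 is Theorem 11.1 of [CL12], in the form used in Section 2 of [II].

For clause 2, the end sequent contains no constant but $0$, so we may replace every other constant in its CL12-proof by $0$. Follow that proof upward from the end sequent. For each antecedent formula, store in full a consistent position of a copy of the corresponding solution.

A Choose rule prescribes a move, whose constant is $0$ or one received earlier. Replicate duplicates a stored position. At Wait, apply Next to all copies with $\tau=1,2,4,\ldots$, checking the real run tape after every step. When a copy moves, or an unprocessed move of Environment is found, pass to the premise for that move. If all reports are sure, stop doubling and only watch the run tape.

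If the play stays at a Wait forever, all copies are in won positions. Stability of the sequent then shows that the conclusion is won.

The proof has bounded height, so all constants have size at most $a^d(\ell)$ for a suitable $d$. A move by a copy is found at a scale at most $2\tau_0$. A longer wait can be ended only by Environment, whose move restarts the time count. The bounds now follow from Lemma 2.3. ∎

**Lemma 3.2.** *Comprehension leads effectively from $\mathcal R$ solutions to $\mathcal R^\circ$ solutions, and from $\mathcal R^*$ solutions to $\mathcal R^*$ solutions.*

*Proof.* We use the construction of [II, Section 3]. Compute $b|\vec u|$. For $y=b|\vec u|-1,\ldots,0$, simulate the solution of the premise until it chooses a disjunct. Write the resulting bits into the buffer, omitting leading zeros, and then move.

The amplitude is at most $b$. Put $b'=\max(\ell,b)$, and let the premise be solved in space $s$ and time $t$. Apart from computing $b$, we use space $O(s\circ b'+|b'|)$ and time $b\cdot(t\circ b')\cdot(b'+s\circ b'+2)^{O(1)}$. Both assertions follow from (P1)–(P4). ∎

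## 4 Soundness of Induction

A **chain** consists of constant games $G_0,\ldots,G_k$ and machines $H_0,\ldots,H_k$, where $H_0$ wins $G_0$ and each later $H_n$ wins $G_{n-1}\to G_n$. Our chains are uniform in the following sense. Each $G_n$ is an instance of one of finitely many fixed bounded formulas. Each $H_n$ is one of finitely many fixed HPMs, started on initial moves that give values to the free variables. These values are constants on the real run tape and possibly $n-1$. Which HPM is used, and with which arguments, depends only on whether $n$ is $0$, $k$ or neither.

**Theorem 4.1.** *From these formulas and HPMs, and a rational $\varepsilon>0$, one can effectively construct an HPM $\mathcal M$ with the following property. Suppose the HPMs solve their sentences in space $s$ and time $t$, and $\mathcal M$ is given $k$ and a cap $g$ for all the $G_n$. Put*

$$\beta=\max(\ell,|k|,g+1),\qquad W=\beta+s(\beta)+t(\beta)+2 .$$

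*Then $\mathcal M$ wins $G_k$ in amplitude $g+1$, space $O(g+|k|+s(\beta)+|W|)$ and time $(k+1)^{1+\varepsilon}W^{O(1)}$.*

*Proof idea.* A token carries moves between neighboring machines and crosses each boundary a bounded number of times. There is room to remember what has crossed only a few boundaries. We first show how to follow such a token in almost linear time with this little memory, and then build $\mathcal M$.

### 4.1 Relays

A **relay** has nodes $1,\ldots,m$ and edges $0,\ldots,m$, with node $i$ between edges $i-1$ and $i$. A token carrying a message enters through edge $m$. When it arrives at a node, a **call** determines the edge by which it leaves and its new message. The call is a function of the node's number and of the list of arrivals at that node so far.

The token never crosses edge $0$. Whenever it leaves through edge $m$, it re-enters there with the next message of a given list, or stops if the list is exhausted. The **record** of an edge is the list of messages that have crossed it.

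A **register** holds one message or a number of $O(|m|)$ bits. A **step** is a call or a simple operation on registers.

**Lemma 4.2.** *Fix $C$ and $\delta>0$. If every edge is crossed at most $C$ times, then the final record of edge $m$ can be computed in $O(m^{1+\delta})$ steps with a bounded number of registers.*

*Proof.* We first recall the checkpoint method for reversal. A program with boundedly many registers and $N$ steps can have its outputs listed in reverse in $O(N^{1+1/d})$ steps, again with boundedly many registers, for any fixed $d$.

To see this, put $b=\lceil N^{1/d}\rceil$. To reverse a stretch of at most $b^i$ steps from a stored state, cut it into at most $b$ pieces of length at most $b^{i-1}$. Take the pieces from last to first, recompute the initial state of each, and recurse. There are $d$ levels, and each stores one state and costs $O(bN)$ steps.

A **task** consists of an interval $[p,q]$ of edges and two lists. They are initial segments of the lists of messages with which the token enters the interval through $p$ and through $q$. The *walk* of the task is the token's motion within the interval, up to the first time it needs a message that has not been supplied.

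The *$c$-walk* is this walk, stopped just before any interior edge would be crossed for the $(c+1)$th time. That crossing, if it exists, is the *overflow*. We prove the following by induction on $c$. Taking $c=C$ gives the lemma.

> For every $\delta>0$ there is a program with boundedly many registers that, given a task of length $w=q-p$, reports how its $c$-walk ends and lists the resulting records of $p,\ldots,q$, in either prescribed order, in $O(w^{1+\delta})$ steps.

For $c=0$, only the rightmost node is visited. A bounded number of calls suffices, followed by $O(w)$ steps of output.

Let $c>0$. Odd-numbered crossings of an edge go left and even-numbered ones go right. We treat even $c$; odd $c$ is the mirror image. Let $E$ be the program for $c-1$, listing from left to right.

*Phases.* Let $p_1,p_2,\ldots$ be the interior edges that receive a $c$th crossing during the $c$-walk, in order of time. Let $\theta_j$ be the moment just after that crossing of $p_j$. From then on the $c$-walk stays to the right of $p_j$, so $p_1<p_2<\cdots$. At time $\theta_j$, every interior edge to the right of $p_j$ has fewer than $c$ crossings, because an edge with exactly $c$ crossings has the token on its right.

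Phase $j$ runs from $\theta_j$ through $\theta_{j+1}$, or to the end of the $c$-walk. Phase $0$ starts at the beginning. We handle phase $0$ by running $E$ on the whole task. Call this run $E_0$, and put $p_0=p$ and $r_0=q$.

*Handling phase $j\ge1$.* Suppose we have the record of $p_j$ at time $\theta_j$, and can scan from left to right the records of later edges at that time. For $i=0,1,\ldots$, put $q'=\min(p_j+2^i,q)$ and run $E$ on the **window** $[p_j,q']$. Supply the messages that entered the window by time $\theta_j$. If $q'=q$, supply at that end the whole list of the given task.

This run reproduces the history of the window up to $\theta_j$ without overflow, and then follows phase $j$. It ends in one of four ways.

- It overflows. This identifies $p_{j+1}$ and its $c$th crossing.
- It exits through $p_j$. This is the overflow of the $c$-walk, and is omitted from the listed record.
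- It exits through $q'=q$ with no message left. The walk is over.
- It exits through $q'<q$. We then increase $i$.

Let $i_j$ be the last value of $i$, let $V_j$ be the last window, and let $E_j$ be the run of $E$ on it. Let $r_j$ be the rightmost edge whose record, as listed by $E_j$, differs from its record at time $\theta_j$. If there is none, put $r_j=p_j$. A second scan of $V_j$ finds $r_j$.

*Providing the scans.* For an edge $e>p_j$, the record at time $\theta_j$ is the one listed by $E_h$, where $h<j$ is greatest with $r_h\ge e$. So only the runs $E_h$ with $r_h>p_j$ are needed. There are at most $C+1$ of them, since each such phase $h\ge1$ crossed the edge $p_j+1$.

We keep these runs suspended at edge $p_j$. To scan, we duplicate their states and advance the duplicates together, stopping the duplicate of $E_h$ at $r_h$.

When phase $j$ ends at $p_{j+1}$, the records of $p_j,\ldots,p_{j+1}-1$ are final, and we output them from $E_j$. We retain those runs, including $E_j$, that have $r_h>p_{j+1}$, and advance them to $p_{j+1}$. After the last phase, the remaining records are output from $E_j$ and the retained runs. All of this takes boundedly many registers.

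*Counting steps.* The window with $i=0$ has no interior edge, so every phase $j\geq 1$ except possibly the last has $i_j\ge1$. Such a phase crosses each of the edges $p_j+1,\ldots,p_j+2^{i_j-1}$. There are at most $C(w+1)$ crossings altogether, and hence $\sum_j2^{i_j}=O(w)$. Thus all runs of $E$, apart from the duplicates used in scans, together take $O(w^{1+\delta})$ steps.

Consider a step of $E_h$ lying between its outputs for edges $e-1$ and $e$. Scans repeat it at most twice for each $j$ with $e\in V_j$. Fix $i\ge1$. Each such phase with $i_j=i$ makes at least $2^{i-1}$ crossings among the $O(2^i)$ edges within distance $2^i$ of $e$. So there are $O(C)$ such phases for each $i$, and $O(|w|)$ in all.

The program therefore takes $O(w^{1+\delta}|w|)$ steps. Reversal provides the other order of listing. Since $\delta$ may be taken arbitrarily small and $d$ arbitrarily large, the induction is complete. ∎

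### 4.2 The machine $\mathcal M$

Make $H_0,\ldots,H_k$ the nodes of a relay, in that order. The edge to the right of $H_n$ carries a play of $G_n$. A **round** lasts from an entry of the token at the right end to its next exit there. A message consists of a round number, a scale, a doubt bit and a list of truncated moves.

Each node has a consistent position of its machine, of which it knows the truncation. When the token arrives, the node acts as follows.

1. It appends the moves carried by the token, as moves of its adversary.
2. It applies Next at the token's scale, appending each move found, until silence is reported. If the report is doubtful, it sets the doubt bit.
3. If $n>0$, and it has undelivered moves in the antecedent or has not yet sent the token left in this round, it sends the token left with those moves. Otherwise it sends the token right with all its undelivered moves in the consequent.

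The position of a node can be recomputed from its list of arrivals. A call thus consists of boundedly many applications of Next, in the form of Lemma 2.3(4). When a node acts, it has received all the moves its neighbors have made in the games it shares with them. Neighbors therefore agree on the play of their common game, and all moves are legal.

The machine $\mathcal M$ keeps a list of **committed** rounds, initially empty. In an **attempt** at scale $\tau$, it adds one tentative round with that scale and a clear doubt bit. This round carries the truncations of all moves of Environment not yet included in a committed round. The machine evaluates the resulting relay by Lemma 4.2 with $\delta=\varepsilon$, and inspects the last message.

- If the message carries moves, $\mathcal M$ commits the round, makes those moves, and begins a new attempt with $\tau=1$.
- If it carries no moves and the doubt bit is set, $\mathcal M$ repeats the attempt with $2\tau$.
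- Otherwise $\mathcal M$ waits.

After every machine step of an attempt, and while waiting, $\mathcal M$ checks its run tape. A new move by Environment makes it begin a fresh attempt with $\tau=1$.

Let $e$ bound the number of moves in a legal run of any $G_n$. Each committed round contains a move of $\mathcal M$, so there are at most $e+1$ rounds. A leftward crossing of an edge either carries a move or is the first of its round. Hence Lemma 4.2 applies with $C=4e+2$.

### 4.3 $\mathcal M$ is a solution

Eventually there are no more real moves. By Lemma 2.3(2), the doubling then stops, with an attempt that returns no moves and no doubt.

In that attempt the token visits every node, and all moves are delivered. Each node's final position has received a sure report. It is therefore won by that node, and by Lemma 2.2 so is its truncation. By induction on $n$, the play on the edge to the right of $H_n$ is a $\top$-won run of $G_n$.

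The play on the last edge differs from the real play only by truncation and by postponing some moves of Environment. Neither changes the winner. So $\mathcal M$ wins $G_k$.

### 4.4 $\mathcal M$ runs in the target resources

All moves of $\mathcal M$ are truncated, which gives the amplitude bound. All simulated machines have background at most $\beta$.

Every scale used is at most $2\tau_1$, so a message takes $O(g+s(\beta)+|W|)$ cells. Lemmas 2.3 and 4.2 now give the space bound.

For $\tau\ge\tau_0$, the moves produced by a tentative round do not depend on $\tau$. An attempt that produces moves therefore has scale at most $2\tau_0=O(W)$. In particular, every committed round has such a scale.

Thus, between a real move and a move of $\mathcal M$ that next follows it, there are $O(|W|)$ attempts, all at scales $O(W)$. Each takes $O((k+1)^{1+\varepsilon})$ relay steps, and each relay step takes time $W^{O(1)}$. Checking the run tape costs a further factor $W^{O(1)}$. This proves Theorem 4.1. ∎

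### 4.5 Proof of Theorem 1.2(1)

The definitions show that $S^*\preceq A^*\preceq T^*$ and $|T^*|\preceq S^*$. They also show that $S^*$ is closed under sums, $T^*$ under products, and all three classes under substitution of members of $A^*$, in each case up to domination.

All axioms have $\mathcal R^*$ solutions. LC and Comprehension preserve this effectively, by Lemmas 3.1(1) and 3.2.

For Induction, wait for the values of the free variables. Let $k$ be the value of $x$, and let $\ell_0$ be the greatest size of these values. If $k>b|\vec u|$, do nothing. Otherwise, let $b_j$ range over the bounds in the guards of $F$, and put

$$h_0=0,\qquad h_{i+1}=\max_j b_j\bigl(\max(\ell_0,h_i)\bigr).$$

A guard at nesting depth $i$ has bound at most $h_i$ whenever the enclosing guards are true. So $g=h_D$ is a cap for $F(0),\ldots,F(k)$, where $D$ is the number of choice quantifiers in $F$.

We have $g\preceq S^*$. We can compute $g$ in space $S^*$ and time $T^*$ by running the machines of (P4) on strings of ones, represented by their lengths. Now apply Theorem 4.1 with $G_n=F(n)$. Here $\beta\preceq A^*$ and $k\le b(\ell)$, so the resulting solution is an $\mathcal R^*$ solution. ∎

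## 5 The exact strength of CLA11

Let $\mathcal Q$ be one of $\mathcal R,\mathcal R^\circ,\mathcal R^*$. A predicate or function is **$\mathcal Q$-computable** if a Turing machine with read-only input and write-only output computes it within the space and time of $\mathcal Q$. For a function, the size of the output must also be within the amplitude of $\mathcal Q$. Resources are measured in the size of the longest argument. An empty tuple of arguments is replaced by a dummy argument, later set to $0$.

The **sentence of** a predicate $p$ is $\sqcap\vec v\,(p\sqcup\neg p)$, and that of a function $f$ is $\sqcap\vec v\sqcup y\,(y=f(\vec v))$. The **bit predicate** of $f$ is $\mathit{Bit}(y,f(\vec v))$. It is $\mathcal Q$-computable when $f$ is, by counting output symbols.

**Lemma 5.1.** *Every $X\in\mathrm{Sol}(\mathcal Q)$ is derivable by LC from true elementary sentences and the sentences of finitely many $\mathcal Q$-computable predicates and functions.*

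*Proof.* Let $H$ be a $\mathcal Q$ solution of $X$. A *pattern* is a legal position whose chosen constants have been replaced by distinct variables. There are finitely many patterns. A pattern $\pi(\vec v)$ brings $X$ down to a formula $X_\pi(\vec v)$.

Let $I_\pi(\vec v)$ say that $\pi(\vec v)$ is consistent. For each pattern $\rho$ extending $\pi$ by one $\top$-move, let $p_\rho(\vec v)$ say that $\pi(\vec v)$ is consistent and its next move has the form given by $\rho$. Let $f_\pi(\vec v)$ be the constant chosen by the next move, or $0$ if the position is inconsistent or there is no such constant.

These predicates and functions are $\mathcal Q$-computable. Simulate the prompt scenario, compare the moves of $H$ with those in the input, and allow each move the time given by Lemma 2.1(3). The clock is computable by (P4), as in Section 4.5. The overhead of the simulation is absorbed by (P1)–(P3).

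By Lemma 2.1, the universal closures of the following are true:

$$I_\pi\to I_\rho\qquad\text{if $\rho$ extends $\pi$ by a $\bot$-move,}$$

$$p_\rho\wedge y=f_\pi(\vec v)\to I_\rho\qquad\text{if $\rho$ extends $\pi$ by a $\top$-move,}$$

$$I_\pi\wedge\bigwedge_\rho\neg p_\rho\to\|X_\pi\| .$$

In the second formula, $y$ is the new variable of $\rho$, if it has one.

We derive $Y_\pi=\sqcap\vec v\,(I_\pi\to X_\pi)$, starting with the longest patterns. Take as resources the displayed truths, the sentences of the $p_\rho$ and of $f_\pi$, and the $Y_\rho$ for all one-move extensions $\rho$. Once $\vec v$ is chosen, ask for the values of the $p_\rho$ and of $f_\pi$. If all answers arrive and some $p_\rho$ is affirmed, make the indicated move. As soon as either player has moved in $X_\pi$, invoke the corresponding $Y_\rho$ and play copycat with it.

This strategy wins under every interpretation. If someone moves, the first two truths justify the use of $Y_\rho$. If nobody moves, then either a resource has failed to answer correctly or the third truth applies. A sequent with such a logical solution is provable in CL12, by the completeness theorem of [CL12]. So $Y_\pi$ follows by LC. For the empty pattern, $I_\pi$ is true and we obtain $X$. ∎

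Write $\mathrm{Pad}_a$ for $\sqcap v\sqcup u\,(|u|\ge a|v|)$. For $a\in A$ this sentence is in $\mathrm{Sol}(\mathcal R)$, since we can output $a|v|$ ones. Selecting the longest of several numbers is also $\mathcal R$-computable. So LC and $\mathcal R$-solvable sentences yield $\mathrm{Pad}_{a\circ a'}$ and $\mathrm{Pad}_{\max(a,a')}$ from $\mathrm{Pad}_a$ and $\mathrm{Pad}_{a'}$. They also allow us to pad the longest member of a tuple.

**Proof of Theorem 1.2(2).** Let $K$ be the set of theorems of $\mathbf{CLA11}^{\mathcal R}$ with all of $\mathrm{Sol}(\mathcal R)$ as supplementary axioms. We say that a predicate or function is in $K$ if its sentence is. We show that $\mathrm{Sol}(\mathcal R^*)\subseteq K$, using the following observation.

> $(*)$ If $\mathrm{Pad}_a$ and the bit predicate of $f$ are in $K$, and $|f(\vec v)|\le a(\max|\vec v|)$, then $f$ is in $K$.

Indeed, apply Comprehension to the bit predicate with a bound $b|u|\ge|u|$, and substitute the pad for $u$.

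*Step 1: $\mathrm{Pad}_a\in K$ for all $a\in A^*$.* It remains to treat $\ell+1$ and the members of $S$. For $\ell+1$, apply Successor to the $\mathcal R$-computable number $2^{|v|}-1$. For $s\in S$, let

$$F(x)=\sqcup z\,\bigl(|z|\le s|v|\wedge|z|=\min(x,s|v|)\bigr).$$

The premise $F(0)$ is solved by choosing $0$. Consider the function that returns $2z+1$ if $|z|<s|v|$, and $z$ otherwise. Its bit predicate is $\mathcal R$-computable, so it is in $K$ by $(*)$ with $a=\ell+1$. It yields $F(x)\to F(x')$ by LC.

Apply Induction with some $b\in T$ dominating $s$. Since $|b|\preceq A$, the function $b|v|$ is $\mathcal R$-computable. Substituting it for $x$ gives $\mathrm{Pad}_s$.

*Step 2: every $\mathcal R^*$-computable predicate $p$ is in $K$.* Let a machine decide $p(\vec v)$ in space $s\circ a$ and time $(t\circ a)^c$, where $a\in A^*$ and $a\ge\ell$. Code its configurations by numbers in a standard way, with $0$ for the initial one, and let halting configurations be their own successors. There is $s'\in S$ such that all codes in the computation have size at most $s'|u|$ whenever $|u|\ge a(\max|\vec v|)$.

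Let $N_0(z,\vec v,u)$ be the code of the successor of $z$, or $0$ if that code does not exist or has size greater than $s'|u|$. Its bit predicate is $\mathcal R$-computable, so $N_0$ is in $K$ by $(*)$ and Step 1.

Let $N_{j+1}$ be $N_j$ iterated $t|u|+1$ times in its first argument. If $N_j$ is in $K$, then LC gives both premises of Induction for

$$F(x)=\sqcup y\,\bigl(|y|\le s'|u|\wedge y=N_j^{\,x+1}(z,\vec v,u)\bigr).$$

Apply Induction with the bound $t$, and substitute $t|u|$ for $x$. This puts $N_{j+1}$ in $K$.

Finally, obtain $u$ from $\mathrm{Pad}_a$. Then $N_c(0,\vec v,u)$ is the halting configuration, from which the answer is $\mathcal R$-computable.

*Step 3.* By $(*)$ and Steps 1 and 2, every $\mathcal R^*$-computable function is in $K$. Lemma 5.1 gives $\mathrm{Sol}(\mathcal R^*)\subseteq K$, and each proof uses only finitely many axioms.

With clause 1, we have $K=\mathrm{Sol}(\mathcal R^*)$, and the criterion for soundness follows. If the theory is sound, then each $\mathrm{Pad}_a$ with $a\in A^*$ has an $\mathcal R$ solution. Its amplitude is at least $a$, so $A^*\preceq A$. ∎

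## 6 Soundness and completeness of the stratified theory

**Lemma 6.1.** *An $\mathcal R$ solution of the conclusion can be effectively extracted from any application of Stratified Induction.*

*Proof.* By Theorem 1.2(1), the proofs in $\mathbf B$ yield solutions of the premises in logarithmic space and polynomial time. Given $\vec v$, compute $k=b|\vec v|$ and the greatest value $g$ of a bound in a guard of $F$. Then $g$ is a cap, and both $g$ and $|k|$ are dominated by members of $S$.

Suppose $b^{1+\varepsilon}\preceq T$. Apply Theorem 4.1 to the chain $F(0),\ldots,F(k),\ p\sqcup\neg p$, whose last machine solves the third premise at $x=k$. For some $s\in S$ we have $\beta\le\ell+s(\ell)$, and $W$ is polynomial in $\beta+2$. The space is therefore within $S$. The time is $(k+2)^{1+\varepsilon}(\ell+s(\ell)+2)^{O(1)}$, which is within $T$ by (P3).

Suppose instead that $F$ is $\sqcup z\,E$ with $E$ elementary. Run the first solution to get a witness for $F(0)$. Use the second solution $k$ times to get the successive witnesses, and give the last one to the third solution. Each simulated machine has been given a correct witness, so it must answer correctly. All witnesses thus have size at most $g$. The space is again within $S$, and the time is $(k+2)(\ell+s(\ell)+2)^{O(1)}$.

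In both cases no constant is chosen in the real play, so the amplitude is $0$. ∎

**Lemma 6.2.** *If $\mathrm{Sol}(\mathcal R)$ is closed under LC, then $\mathrm{Sol}(\mathcal R^\circ)=\mathrm{Sol}(\mathcal R)$.*

*Proof.* By closure, $\mathrm{Pad}_a\in\mathrm{Sol}(\mathcal R)$ for every $a\in A^\circ$. Let $f$ be computed with output size $a$, space $s\circ a$ and time $t\circ a$, where $a\in A^\circ$. Then

$$|u|\ge a(\max|\vec v|)\to\sqcup y\,(y=f(\vec v))$$

has an $\mathcal R$ solution. Run the algorithm for $f$ with limits $|u|$, $s|u|$ and $t|u|$ on output, space and time, and do not move if a limit is exceeded. The cost of enforcing the limits is absorbed by (P1)–(P4).

By LC, the sentence of $f$ is in $\mathrm{Sol}(\mathcal R)$. The same argument applies to predicates. Lemma 5.1 now gives $\mathrm{Sol}(\mathcal R^\circ)\subseteq\mathrm{Sol}(\mathcal R)$, and the reverse inclusion is immediate. ∎

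**Proof of Theorem 1.3.**

*Clause 1.* Let $p(\vec v)$ be $\mathcal R$-computable. Let $C(x,\vec v)$ be the code of the configuration of its machine after $x$ steps, coded as in Section 5. Choose $s\in S$ so that $s|\vec v|$ bounds the sizes of these codes, and $b\in T$ so that $b|\vec v|$ bounds the running time. Put

$$F(x)=\sqcup z\,\bigl(|z|\le s|\vec v|\wedge z=C(x,\vec v)\bigr).$$

The three premises of Stratified Induction are solved, respectively, by choosing $0$, by computing the successor of a given configuration, and by reading the answer from a given configuration. These operations take linear amplitude, logarithmic space and polynomial time *in the size of their own inputs*. So the premises are theorems of $\mathbf B$, and $\mathbf{SCLA}^{\mathcal R}$ proves the sentence of $p$.

For an $\mathcal R$-computable function, apply this to its bit predicate and then use Comprehension. Lemma 5.1 completes the proof.

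*Clause 2.* Soundness implies closure under LC, because the premises of any application can be taken as supplementary axioms.

Conversely, assume closure under LC. All axioms are in $\mathrm{Sol}(\mathcal R)$, since Successor has been removed. Stratified Induction stays within $\mathrm{Sol}(\mathcal R)$ by Lemma 6.1, and Comprehension does so by Lemmas 3.2 and 6.2. The equality in the statement is Lemma 6.2.

*Clause 3.* As $\mathcal R^\circ\preceq\mathcal R$, Lemmas 3.2 and 6.1 handle the nonlogical rules effectively. For LC, use Lemma 3.1(1) if $T$ is polynomially closed. If $A\preceq S$, use Lemma 3.1(2), whose space bound is then within $S$ and whose time bound is within $T$ by (P3). ∎

## 7 Final remarks

The criterion of Theorem 1.2(2) is an equality of classes, and turning it into a test on bounds would require progress in complexity theory. Take polynomial amplitude, polynomial space and time $2^{O(\ell)}$. The $\mathcal R^*$-computable predicates are then those of PSPACE. Soundness of $\mathbf{CLA11}^{\mathcal R}$ would imply $\mathrm{PSPACE}\subseteq\mathrm E$. On the other hand, by Lemmas 5.1 and 3.1, it would follow from $\mathrm P=\mathrm{PSPACE}$.

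Some restrictions remain. We have not treated triples that violate $|T|\preceq S$, or time classes such as linear time that do not absorb polynomial factors. Theorem 1.2(2) also assumes $|T|\preceq A$. Our completeness results use true elementary sentences as axioms. We have not proved extensional completeness over the Peano axioms alone, as [I] does in the regular case.

Finally, a relay can force a list to be traversed forward and then backward. With a bounded number of pointers into the list, that requires $m^{1+\Omega(1)}$ steps [BP]. This indicates that checkpointing alone cannot remove the $\varepsilon$ from Theorem 4.1. We claim no such lower bound for arbitrary HPMs.
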